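\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=2cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\one}{\mathbf{1}}

\title{A Short Proof of the Birational Parameter Theorem\\
for Binary Hidden Markov Models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Critch's Birational Parameter Theorem factors the parametrization of a binary
hidden Markov model on $n\geq 3$ nodes into a generically two-to-one morphism
to $\CC^5$ and a birational morphism. His proof uses Sibirskii's generators
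for a trace algebra, together with inversion formulae found by Gr\"obner basis
computations.

This paper gives (1) an {\em elementary proof} of the full theorem, explicit
inverse included, from three identities satisfied by one column of the
emission matrix, and (2) an extension by the same proof to {\em any number of
visible states}, which corrects a remark accompanying the original theorem.
No invariant theory or computer algebra is used.
\end{abstract}

\section{Introduction}

This work concerns {\em parameter identifiability} for hidden Markov models
(HMMs): which functions of the hidden parameters can be computed from the
observed distribution, and by what formulae? The question goes back to
\citet{BK57}. In the language of algebraic statistics, \citet{Sch11} describes
the generic fibers of the modeling map and computes the dimension of its
image.

For two hidden and two visible states, the {\em Birational Parameter Theorem}
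of \citet{Cri13} gives a sharper answer. There are five polynomials in the
hidden parameters such that every observed probability is a {\em polynomial}
in these five, and each of the five is a {\em rational function} of the
observed probabilities.

To prove the first half, Critch writes the moments as traces of words in three
$2\times2$ matrices, factors the model through a $9$-dimensional trace
variety, and evaluates the ten generators of its coordinate ring supplied by a
theorem of \citet{Sib68}. For the second half, he expands the three-node model
in coordinates, extracts an inverse from two Gr\"obner bases (it can then be
checked by substitution), and passes to $n$ nodes using Chevalley's theorem.
The trace method was carried over to matrix product states by \citet{CM14}.
I know of no other proof of the theorem in the literature.

The proof given here replaces both halves by one observation. Let $\pi$ be the
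initial distribution, $T$ the transition matrix, and $x$ the column of
probabilities of emitting a $1$. With columns multiplied entrywise,
\[
\pi x=\alpha,\qquad Tx=bx+\gamma\one,\qquad x^2=sx-r\one,
\]
where the five coefficients are polynomials in the hidden parameters. We take
{\em these coefficients} as the new parameters. The three identities reduce
any observed probability to a polynomial in them, and the inverse map is found
by drawing two lines, each through two observed points.

Several ingredients have precedents. The freedom to change basis in the hidden
state space is classical; see \citet{IAK92}. Solving for the sum and product
of two unknown component means goes back to \citet{Pea94}. The fact that
functions of a binary variable are affine underlies the tree cumulants of
\citet{ZS12}, and \citet{AGN23} use a related reparametrization of two-state
HMMs at equilibrium. Our parameters differ from Critch's by a triangular
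change of coordinates, and our inverse uses the same five moments as his. The
contribution is the proof.

Section~\ref{sec-def} fixes notation, and Section~\ref{sec-bir} states and
proves the theorem. Section~\ref{sec-app}, which is not needed for that proof,
recovers Critch's coordinates and treats larger visible alphabets. His
separate computation of the ideal of the four-node model is not reproved here.

\section{Definitions}\label{sec-def}

\subsection{Binary hidden Markov maps and varieties}

Let $\Theta\simeq\CC^5$ be the space of triples $\theta=(\pi,T,E)$ of complex
matrices of sizes $1\times2$, $2\times2$ and $2\times2$, indexed by $\{0,1\}$,
with all row sums equal to $1$. Write $\CC[\theta]$ for its coordinate ring.
A triple with non-negative real entries is called {\em stochastic}. It
describes a hidden Markov chain with initial distribution $\pi$ and transition
matrix $T$, whose state $i$ emits the visible symbol $\ell$ with probability
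$E_{i\ell}$. The word $w\in\{0,1\}^n$ is then observed with probability
\begin{equation}\label{eqn-p}
p_w=\sum_{h\in\{0,1\}^n}\pi_{h_1}E_{h_1w_1}
\prod_{t=2}^nT_{h_{t-1}h_t}E_{h_tw_t}.
\end{equation}

\begin{defn}
Let $A_n$ be the affine space $\{\sum_wp_w=1\}$, viewed as an open chart of
$\PP^{2^n-1}$. The {\bf binary hidden Markov map} $\phi_n:\Theta\to A_n$ is
given by \eqref{eqn-p}. The {\bf binary hidden Markov variety} $X_n$ is the
Zariski closure of $\phi_n(\Theta)$ in $\PP^{2^n-1}$.
\end{defn}

The stochastic triples are Zariski dense in $\Theta$, so their image has the
same closure $X_n$.

\subsection{The Baum formula and five moments}

We multiply columns entrywise, so that $\one=(1,1)^\top$ is the unit. Let
$e_0,e_1$ be the columns of $E$, and put $x=(x_0,x_1)^\top:=e_1$. The row sum
conditions read
\[
\pi\one=1,\qquad T\one=\one,\qquad e_0+e_1=\one.
\]
Summing \eqref{eqn-p} over $h_n,\ldots,h_1$ in turn gives the usual backward
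recursion, or {\em Baum formula},
\begin{equation}\label{eqn-baum}
p_w=\pi\Big(e_{w_1}\cdot T\big(e_{w_2}\cdots T(e_{w_n})\cdots\big)\Big).
\end{equation}
Let the {\em moment} $m_t$ be the sum of the $p_w$ with $w_t=1$, and let
$m_{t,t+1}$ be the sum of those with $w_t=w_{t+1}=1$. Summing
\eqref{eqn-baum} over a letter $w_j$ replaces $e_{w_j}$ by $\one$, so
\begin{equation}\label{eqn-mom}
m_t=\pi T^{t-1}x,\qquad m_{t,t+1}=\pi T^{t-1}(x\cdot Tx).
\end{equation}
Only $m_1,m_2,m_3,m_{12},m_{23}$ will be needed.

\section{Birational parametrization of binary HMMs}\label{sec-bir}

\begin{thm}[Birational Parameter Theorem; Critch]\label{res-bir}
There is a dominant, generically two-to-one morphism $\fq:\Theta\to\CC^5$ with
the following properties for every $n\geq3$:
\begin{itemize}
\item[(1)] exactly one morphism $\psi_n:\CC^5\to A_n$ satisfies
$\phi_n=\psi_n\circ\fq$;
\item[(2)] $\psi_n$ is a birational map from $\CC^5$ to $X_n$.
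\end{itemize}
Consequently the projective variety $X_n$ is rational and has dimension $5$.
\end{thm}

\subsection{Defining the birational parameters}

Define $\fq(\theta)=(\alpha,b,\gamma,s,r)$ by the polynomials
\[
\alpha=\pi x,\quad b=1-T_{01}-T_{10},\quad \gamma=T_{10}x_0+T_{01}x_1,\quad
s=x_0+x_1,\quad r=x_0x_1.
\]
Both rows of $T-bI$ equal $(T_{10},T_{01})$, and both entries of $x$ are roots
of $z^2-sz+r$. Hence
\begin{equation}\label{eqn-key}
\boxed{\;\pi x=\alpha,\qquad Tx=bx+\gamma\one,\qquad x^2=sx-r\one.\;}
\end{equation}

\begin{lem}\label{res-two}
Every point of $\CC^5$ with $s^2\neq4r$ has exactly two preimages under $\fq$.
In particular, $\fq$ is dominant and generically two-to-one.
\end{lem}

\begin{proof}
The entries of $x$ must be the two distinct roots of $z^2-sz+r$, in one of two
orders. Either choice determines $E$ and makes $\one,x$ a basis of $\CC^2$.
A linear map can be prescribed freely on a basis, so there is exactly one
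$\pi$ with $\pi\one=1$ and $\pi x=\alpha$, and exactly one $T$ with
$T\one=\one$ and $Tx=bx+\gamma\one$. Comparing coefficients with
\eqref{eqn-key} shows that $\fq$ sends this triple to the given point.
\end{proof}

\subsection{Factoring $\phi_n$}

\begin{proof}[Proof of Theorem~\ref{res-bir}(1)]
Let $R=\CC[\alpha,b,\gamma,s,r]\subseteq\CC[\theta]$, and let
$L=R\one+Rx\subseteq\CC[\theta]^2$. The three identities \eqref{eqn-key} give,
respectively,
\[
\pi L\subseteq R,\qquad TL\subseteq L,\qquad L\cdot L\subseteq L.
\]
Since $L$ contains the columns of $E$, formula \eqref{eqn-baum} shows that
every $p_w$ lies in $R$. That is, $\phi_n=\psi_n\circ\fq$ for a polynomial map
$\psi_n$. Since $\fq$ is dominant, $\psi_n$ is unique, and its image lies in
$A_n$ and is a dense subset of $X_n$.
\end{proof}

\subsection{Inverting $\psi_n$}

\begin{proof}[Proof of Theorem~\ref{res-bir}(2)]
By \eqref{eqn-key},
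\[
Tx=bx+\gamma\one\qquad\text{and}\qquad
x\cdot Tx=bx^2+\gamma x=(bs+\gamma)x-br\one.
\]
Apply $\pi T^{t-1}$ to both equations and use \eqref{eqn-mom}:
\begin{equation}\label{eqn-lines}
m_{t+1}=b\,m_t+\gamma,\qquad m_{t,t+1}=(bs+\gamma)\,m_t-br\qquad(t=1,2).
\end{equation}
These relations and $m_1=\alpha$ hold on $\Theta$, and hence on $\CC^5$
because $\fq$ is dominant. Each relation in \eqref{eqn-lines} describes a line
through two observed points, one for each $t$. Reading off slopes and
intercepts gives, in order,
\begin{equation}\label{eqn-rho}
\begin{gathered}
\alpha=m_1,\qquad b=\frac{m_3-m_2}{m_2-m_1},\qquad \gamma=m_2-bm_1,\\[1ex]
s=\frac1b\left(\frac{m_{23}-m_{12}}{m_2-m_1}-\gamma\right),\qquad
r=\frac{(bs+\gamma)m_1-m_{12}}{b}.
\end{gathered}
\end{equation}
These formulae define a morphism $\rho_n:W\to\CC^5$ on the open set
$W\subseteq X_n\cap A_n$ where $m_1\neq m_2$ and $m_2\neq m_3$, and
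$\rho_n\circ\psi_n$ is the identity on $U=\psi_n^{-1}(W)$. The open set $U$ is
non-empty, as $(\alpha,b,\gamma)=(0,1,1)$ gives $(m_1,m_2,m_3)=(0,1,2)$. Thus
$\psi_n(U)$ is dense in $W$. The morphism $\psi_n\circ\rho_n$ fixes each point
of this dense set, so it is the identity on $W$. Hence $\psi_n$ restricts to
an isomorphism $U\to W$.
\end{proof}

\section{Applications and future directions}\label{sec-app}

\subsection{Recovering Critch's parameters}

Critch uses coordinates $(a_0,b,c_0,u,v_0)$ on $\Theta$, with the same $b$ as
ours and
\[
a_0=\pi_1-\pi_0,\qquad c_0=T_{01}-T_{10},\qquad x=(u-v_0,\;u+v_0)^\top.
\]
His birational parameters are $(a,b,c,u,v)=(a_0v_0,b,c_0v_0,u,v_0^2)$.
Substituting in the definition of $\fq$ gives
\[
\alpha=a+u,\qquad \gamma=c+(1-b)u,\qquad s=2u,\qquad r=u^2-v.
\]
This is a polynomial automorphism of $\CC^5$: solve first for $u$, then for
$a,c,v$. So $R=\CC[a,b,c,u,v]$, which yields his Parameter Subring Lemma, and
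Theorem~\ref{res-bir} holds for his monomial map as well as for $\fq$. For
example, \eqref{eqn-rho} gives $\gamma(m_2-m_1)=m_2^2-m_1m_3$, and hence his
recovery formula
\[
u=\frac s2=\frac{m_{23}-m_{12}+m_1m_3-m_2^2}{2(m_3-m_2)}.
\]

\subsection{HMMs with more visible states}

Now let $E$ have $k\geq3$ columns $e_0,\ldots,e_{k-1}$, with sum $\one$, so
that $\Theta\simeq\CC^{2k+1}$. Define $\phi_n$, $A_n$,
$X_n\subseteq\PP^{k^n-1}$, $x=e_1$ and the moments as before. Formulae
\eqref{eqn-baum}--\eqref{eqn-key} are unchanged. Let $m_t^{(\ell)}$ be the sum
of the $p_w$ with $w_t=\ell$, so that $m_t^{(\ell)}=\pi T^{t-1}e_\ell$.

A remark following the theorem in the July 2012 version of \citet{Cri13}
extends it to this setting, with $3+k$ in place of $5$. Two amendments are
needed. The dimension is $2k+1$, in agreement with \citet{Sch11}, and one of
the two maps must be allowed denominators.

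\begin{thm}\label{res-k}
There is a dominant, generically two-to-one rational map
$\fq:\Theta\dashrightarrow\CC^{2k+1}$ such that, for every $n\geq3$, exactly
one morphism $\psi_n:\CC^{2k+1}\to A_n$ satisfies $\phi_n=\psi_n\circ\fq$.
This $\psi_n$ is a birational map to $X_n$, which is therefore rational of
dimension $2k+1$.
\end{thm}

\begin{proof}
On the open set $x_0\neq x_1$, expand $e_\ell=f_\ell x+g_\ell\one$ for
$2\leq\ell<k$, and append the $2(k-2)$ coefficients $f_\ell,g_\ell$ to
$\fq$ and to $R$. Given $x$, they determine $E$ and can take arbitrary values,
so Lemma~\ref{res-two} still holds. All columns of $E$ again lie in $L$, so
the proof of Theorem~\ref{res-bir}(1) applies. So does the proof of (2), once
we add to \eqref{eqn-lines} the lines
\[
m_t^{(\ell)}=f_\ell\,m_t+g_\ell\qquad(t=1,2),
\]
which recover $f_\ell$ and $g_\ell$ wherever $m_1\neq m_2$.
\end{proof}

Multiplying the coordinates $f_\ell,g_\ell$ by $s^2-4r=(x_1-x_0)^2$ makes
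$\fq$ polynomial, at the price of denominators in $\psi_n$. No choice of
parameters avoids both:

\begin{prop}
For $k,n\geq3$ and any $N$, there is no factorization $\phi_n=\psi\circ\fq$ in
which $\fq:\Theta\to\CC^N$ is a dominant morphism and $\psi:\CC^N\to A_n$ is a
morphism that is birational to $X_n$.
\end{prop}

\begin{proof}
Otherwise the components of $\fq$ generate a polynomial ring
$S\subseteq\CC[\theta]$ which contains the $p_w$ and lies in the field they
generate. Exchanging the two hidden labels fixes each $p_w$, so it fixes each
element of $S$. Put $\delta_\ell=E_{1\ell}-E_{0\ell}$ and
$\epsilon=\pi_0T_{01}-\pi_1T_{10}$. For $\ell=1,2$, the ring $S$ contains
\[
D_\ell:=\pi Te_\ell-\pi e_\ell=\epsilon\,\delta_\ell,\qquad
C_\ell:=\pi(x\cdot Te_\ell)-(\pi x)(\pi Te_\ell)
=\pi_0\pi_1b\,\delta_1\delta_\ell,
\]
since these are polynomials in marginal probabilities.

Both $\epsilon$ and $\delta_1$ are irreducible in $\CC[\theta]$, and both
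change sign when the labels are exchanged, so neither lies in $S$. Therefore
$D_1=\epsilon\delta_1$ is irreducible in $S$, and hence prime in $S$. Since
$D_1C_2=D_2C_1$, it divides $D_2$ or $C_1$. This fails even in $\CC[\theta]$:
the linear form $\delta_2$ is not a multiple of $\delta_1$ when $k\geq3$, and
the irreducible quadratic $\epsilon$ does not divide $C_1$, which is a product
of factors of degree one.
\end{proof}

\subsection{Defining equations}

By the proof of Theorem~\ref{res-bir}, the equations $p=\psi_n(\rho_n(p))$ cut
out the binary variety $X_n$ in the part of $A_n$ where $m_1\neq m_2$ and
$m_2\neq m_3$. Generating its homogeneous ideal is a different problem. For
$n=4$, \citet{Cri13} found by computer that $21$ quadrics and $29$ cubics form
a minimal generating set.

\begin{que}
Can generators for the ideal of $X_n$, for $n=4$ or in general, be derived by
hand from the identities \eqref{eqn-key}?
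\end{que}

\end{document}
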